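\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hn}{\widehat{\nabla}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\title[Weighted convergence of Einstein $4$-manifolds]{A short proof of the weighted convergence of noncollapsed Einstein $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozuch proved that a noncollapsed sequence of Einstein $4$-manifolds of bounded diameter is approximated, along a subsequence, by gluings of Ricci-flat ALE spaces to an orbifold, with an error that decays in the necks. His proof foliates the necks by constant mean curvature hypersurfaces and relies on a curvature estimate of Bando.

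We give a proof that uses neither. On each dyadic annulus of a neck, parallel transport produces a chart whose error is linear in the curvature. Consecutive charts differ by a rotation up to the same error, so a cut-off function joins them. The decay of the curvature comes from the Bianchi identity on the flat cone. No nonlinear partial differential equation and no boundary value problem has to be solved, and the decay exponent can be any number in $(0,1)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

To understand the boundary of the moduli space of Einstein metrics in dimension $4$, one needs to know what a metric looks like just before it becomes singular. We consider closed connected Einstein $4$-manifolds such that
\begin{equation}\label{hyp}
|\Ric(g)|\leqslant 3,\qquad \vol(M,g)\geqslant v_0>0,\qquad \diam(M,g)\leqslant D_0 .
\end{equation}
At any single scale, the answer is the classical compactness theorem of Anderson and Bando--Kasue--Nakajima.

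\begin{thm}[\cite{and,and90,bkn,ban}]\label{compactness}
Let $(M_i,g_i)$ be Einstein $4$-manifolds satisfying \eqref{hyp}, let $x_i\in M_i$, and let $s_i=1$ or $s_i\to0$. A subsequence of $(M_i,s_i^{-2}g_i,x_i)$ converges in the pointed Gromov--Hausdorff sense to a complete Einstein orbifold $(Y,g_Y)$ with finitely many singular points, and the volumes of balls converge. On an exhaustion of the regular part of $Y$, the convergence is realized by embeddings $\Psi_i^Y$ into $M_i$ with $s_i^{-2}(\Psi^Y_i)^*g_i\to g_Y$ in $C^\infty_{\mathrm{loc}}$. If $s_i\to0$, then $Y$ is Ricci-flat and asymptotically locally Euclidean (ALE) of order $4$.
\end{thm}

\begin{rem}
The original papers also assume a bound on $\int|\Rm|^2$. It follows from \eqref{hyp} by \cite[Theorem 1.13]{cn}.
\end{rem}

The limits at the various scales form a finite tree, and are linked in $M_i$ by necks close to flat cones $\RR^4/\Gamma$. A neck spans an unbounded number of scales, and Theorem \ref{compactness} gives no rate of convergence there.

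\subsection*{Convergence in weighted spaces}

Gluing the spaces of a tree $D$ at relative scales $t$ by cut-off functions yields a metric $g^D_t$, which Ozuch calls a \emph{na\"ive desingularization}. The norm $C^l_\beta(g^D_t)$ measures tensors that decay like a power $\beta$ from both ends of each neck. Both notions are defined in Section \ref{sec tree}. Our goal is a short proof of the following result of \cite{ozu1}.

\begin{thm}\label{main}
Let $(M_i,g_i)$ be Einstein $4$-manifolds satisfying \eqref{hyp}. Along a subsequence, they converge to an Einstein orbifold $(M_o,g_o)$, and there are a desingularization pattern $D$ of $M_o$, scales $t_i\to0$, and diffeomorphisms $\Phi_i$ from the glued manifold $M$ to $M_i$ such that
\[
\big\|\Phi_i^*g_i-g^D_{t_i}\big\|_{C^l_\beta(g^D_{t_i})}\longrightarrow0
\qquad\text{for all } l\in\mathbb N \text{ and } 0<\beta<1 .
\]
\end{thm}

In \cite[Theorem 6.4]{ozu1}, the concluding theorem of that paper, the result is written as three estimates: on the orbifold, on the bubbles and on the necks. They involve a constant $C$ and exponents $\beta_1,\beta_2>0$ depending on $v_0$ and $D_0$. Corollary \ref{three} recovers them with $C=1$ and any $\beta_1=\beta_2\in(0,1)$.

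\begin{rem}
The introduction of \cite{ozu1} announces the result through a consequence: a metric satisfying \eqref{hyp} and Gromov--Hausdorff close enough to an Einstein orbifold comes from the gluing-perturbation procedure of \cite{ozu2}. That procedure is constructed in \cite{ozu2}, and shown there to reach the Einstein metrics which are close to $g^D_t$ in the weighted norm, for small $t$. What \cite{ozu1} proves is the weighted proximity. The consequence follows in the same way here, by applying Theorem \ref{main} to a sequence of counterexamples. We do not reprove the results of \cite{ozu2}, and our proof does not use them.
\end{rem}

\subsection*{Earlier work and method}

The proof in \cite{ozu1} starts from Bando's decay estimate for the curvature \cite[Proposition 3]{ban}. It constructs constant mean curvature hypersurfaces by the inverse function theorem, controls them by elliptic estimates for the Codazzi equations, and shows that they foliate the neck. One leaf is then compared with a round metric through a quantitative rigidity theorem based on Ebin's slice, and the comparison is propagated along the foliation. Global coordinates on necks are also constructed by Chen and Zhu \cite{cz}. For recent uses of weighted estimates on necks, see \cite{lo,ls}.

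We replace all of this, including Bando's estimate, by three facts.
\begin{enumerate}
\item The only harmonic tensors on $\RR^4\setminus\{0\}$ that could obstruct the decay of the curvature are of the form $S_0/r^2$. They violate the Bianchi identity.
\item An almost flat annulus of fixed modulus has a chart whose error is at most a constant times its curvature.
\item Two such charts differ by an \emph{exact} isometry of the cone, up to a constant times their errors.
\end{enumerate}
Composing a chart with an isometry does not change its error. Errors therefore do not accumulate along the neck, and no canonical foliation is needed. Apart from textbook material, we quote only Theorem \ref{compactness}, which is needed to state the result, and the equality case of the Bishop--Gromov inequality. Both are also used in \cite{ozu1}.

The tools are classical. The tree is due to Bando \cite{ban} and Anderson--Cheeger \cite{ac}; we select its scales by volume ratios, in the spirit of \cite{cn} and \cite[Section 2]{ozu1}. The proof of (1) is the blow-up argument for weighted estimates that is common in gluing problems. Fact (2) is a quantitative form of Cartan's development, proved in a radial gauge as in \cite{uhl}. Joining charts on consecutive annuli is a familiar step in the study of ends, necks and orbifold points, see \cite{bkn,ac,ds,bz}. The observation that $\Gamma\neq\{1\}$ eliminates translations is taken from \cite{ozu1}, where it makes the Jacobi operator invertible. Our contribution is to show that these tools, used with estimates linear in the curvature, give the whole theorem.

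\subsection*{Outline of the paper}

Section \ref{sec tree} builds the tree and defines the glued metrics and the norms. Sections \ref{sec decay}, \ref{sec chart} and \ref{sec transition} prove facts (1), (2) and (3), independently of one another. Section \ref{sec proof} assembles the charts and proves Theorem \ref{main}.

\section{Trees of bubbles and glued metrics}\label{sec tree}

Throughout, $\Gamma$ is a finite subgroup of $SO(4)$ acting freely on $\mathbb S^3$. On $\RR^4/\Gamma$ we write $g_e$ for the flat metric, $r$ for the radius and $A(s,s')=\{s\leqslant r\leqslant s'\}$. The corresponding annulus of $\RR^4$ is $\tilde A(s,s')$, and $C^l$-norms are computed there, in a way invariant under $O(4)$. The \emph{order} of a point modeled on $\RR^4/\Gamma$ is $|\Gamma|$, so its volume density is $1/|\Gamma|$. The point is singular if $|\Gamma|\geqslant2$. We write $a_i\ll b_i$ if $a_i/b_i\to0$. Finally, $\chi:\RR\to[0,1]$ is a smooth function equal to $0$ on $(-\infty,\frac43]$ and to $1$ on $[\frac53,\infty)$.

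\subsection{The tree}

We fix a sequence $(M_i,g_i)$ as in Theorem \ref{main}.

\begin{lem}\label{bubble}
Let $Y$ be a limit of $(M_i,b_i^{-2}g_i)$ as in Theorem \ref{compactness}, and let $p\in Y$ have order $m\geqslant2$. Along a subsequence, there are points $p_i\to p$ and scales $a_i\ll b_i$ such that:
\begin{enumerate}
\item[(a)] $(M_i,a_i^{-2}g_i,p_i)$ converges to a Ricci-flat ALE orbifold $N$ whose group at infinity has order $m$ and whose points have order less than $m$;
\item[(b)] if $a_i\ll s_i\ll b_i$, every subsequential limit of $(M_i,s_i^{-2}g_i,p_i)$ is a flat cone $(\RR^4/\Gamma,0)$ with $|\Gamma|=m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta_i(x,s)$ be the volume of $B(x,s)\subset M_i$ divided by that of a hyperbolic ball of radius $s$. It tends to $1$ as $s\to0$ and is nonincreasing in $s$ by Bishop--Gromov. Fix $\tau$ with $\frac1m<\tau<\frac1{m-1}$, and closed balls $B_i\subset M_i$ converging to a ball centered at $p$ with no other singular point. Let $a_i$ be the least $s$ with $\min_{B_i}\theta_i(\cdot,s)=\tau$, and let $p_i$ realize this minimum.

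The density at $p$ is less than $\tau$, so $a_i$ exists for large $i$ and $a_i\ll b_i$. Since $\theta_i(p_i,s)\leqslant\tau<1$ for $s\geqslant a_i$, any limit point of $p_i$ in $Y$ is singular. Hence $p_i\to p$, and by monotonicity $\liminf\theta_i(p_i,s_i)\geqslant\frac1m$ whenever $s_i\ll b_i$.

In a limit as in (b), the volume ratios of all balls about the base point therefore lie in $[\frac1m,\tau]$. The density there is the reciprocal of an integer, so it equals $\frac1m$, and by monotonicity the ratio is constant. A limit with constant volume ratio is a metric cone \cite{cc}. It thus coincides with its tangent cone $\RR^4/\Gamma$ at the vertex. This proves (b).

Let $N$ be a limit at scale $a_i$. The ratios of the balls of radius at least $1$ about its base point lie in $[\frac1m,\tau]$, so its group at infinity has order $m$. By the choice of $a_i$, every unit ball of $N$ has ratio at least $\tau$, so every point has density greater than $\frac1m$.
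\end{proof}

We start from a limit $M_o$ at scale $1$ and apply the lemma at each of its singular points, then at each singular point of the resulting \emph{bubbles} $N$, and so on. The orders decrease, so the process ends with a finite tree. Its vertices, $M_o$ and the bubbles, will be called \emph{pieces}.

\subsection{Na\"ive desingularizations and weighted norms}

The definitions below are those of \cite{ozu1,ozu2}, up to equivalence of norms. For a small $\epsilon_0>0$, each piece $Y$ carries disjoint coordinate regions:
\begin{itemize}
\item normal coordinates $\{r\leqslant\epsilon_0\}$ at each singular point, where $g_Y=g_e+O(r^2)$;
\item if $Y$ is a bubble, coordinates $\{r\geqslant\epsilon_0^{-1}\}$ on its end, where $g_Y=g_e+O(r^{-4})$.
\end{itemize}
These expansions can be differentiated any number of times. We take $\epsilon_0$ so small that the errors are small and that, on each end, the distance to the base point lies between $0.95\,r$ and $1.05\,r$. For $\epsilon\leqslant\epsilon_0$, the compact set $Y(\epsilon)$ is obtained by removing $\{r<\epsilon\}$ at the singular points and $\{r>\epsilon^{-1}\}$ from the end.

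\begin{defn}[Na\"ive desingularization]
A \emph{desingularization pattern} $D$ consists of the tree, these coordinates and, for each bubble $N$ attached at $p\in Y$, an isometry $O$ from the cone at $p$ to the cone at infinity of $N$. Let $a\ll b$ be the scales of $N$ and $Y$. The \emph{neck} $A(a/\epsilon_0,\epsilon_0b)$ embeds in $Y$ by $x\mapsto x/b$ and in $N$ by $x\mapsto Ox/a$. Gluing the truncated pieces along the necks gives a closed manifold $M$, whose diffeomorphism type depends only on $D$.

The metric $g^D_t$, where $t$ is the list of the numbers $(a/b)^2$, is the rescaled metric of each piece outside the necks. On a neck it is
\[
\chi\big(r/\sqrt{ab}\big)\,b^2g_Y+\big(1-\chi\big(r/\sqrt{ab}\big)\big)\,a^2g_N .
\]
\end{defn}

For our tree, the isometries $O$ will be produced in Section \ref{sec proof}.

\begin{defn}[Weighted norm]
On a neck, let
\[
w_\beta(r)=(a/r)^\beta+(r/b)^\beta .
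\]
Outside the necks, let $w_\beta=1$ and let $r$ be the scale of the piece. For a symmetric $2$-tensor $h$ we set, using $g^D_t$,
\[
|h|_l=\sum_{k\leqslant l}r^k|\nabla^kh|,\qquad \|h\|_{C^l_\beta(g^D_t)}=\sup_M\frac{|h|_l}{w_\beta}.
\]
\end{defn}

The quantity $|h|_l$ is invariant under rescaling, and we use the same notation on the pieces and on flat cones. On a neck we have
\begin{equation}\label{model}
|g^D_t-g_e|_l\leqslant C\big((a/r)^4+(r/b)^2\big),
\end{equation}
and computing $|h|_l$ with $g_e$ gives an equivalent quantity. Constants $C$ may depend on the tree, on $l$ and on the exponents, but never on $i$ or on the scales.

\section{Decay of the curvature in the neck regions}\label{sec decay}

Let us fix a neck, with the notation of Lemma \ref{bubble}, and set $\rho=d_{g_i}(p_i,\cdot)$. We fix $R$ so large that the singular points of $N$ are at distance less than $R$ from its base point, and that $p$ is the only singular point of $\overline B(p,1/R)\subset Y$.

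\begin{prop}\label{decay}
For $0<\beta<1$ there is a constant $C$ such that, for all $i$,
\[
\rho^2|\Rm(g_i)|\leqslant C\,w_\beta(\rho)\qquad\text{on }\{Ra_i\leqslant\rho\leqslant b_i/R\}.
\]
\end{prop}

This rests on a Liouville property.

\begin{lem}\label{liouville}
Let $S$ be a $4$-tensor on $\RR^4\setminus\{0\}$ with the symmetries of a curvature tensor. Assume that $S$ is harmonic, satisfies the second Bianchi identity, and obeys $|S|\leqslant r^{-2}\max(r^\beta,r^{-\beta})$ for some $0<\beta<1$. Then $S=0$.
\end{lem}

\begin{proof}
The coefficient of a component of $S$ on a spherical harmonic of degree $k$ has the form $\alpha r^k+\alpha'r^{-2-k}$. The bound at infinity gives $\alpha=0$, and the bound at the origin gives $\alpha'=0$ if $k\geqslant1$. So for constant vectors $u,v$ we have $S(\cdot,\cdot,u,v)=r^{-2}\omega$, where $\omega$ is a constant $2$-form. By the Bianchi identity $r^{-2}\omega$ is closed, that is, $dr\wedge\omega=0$ at every point. As $dr$ runs through all unit covectors, $\omega=0$.
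\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Suppose that the maximum of $\rho^2|\Rm(g_i)|/w_\beta(\rho)$ on this region tends to infinity along a subsequence. Let it be attained at $x_i$, and set $s_i=\rho(x_i)$. The smooth convergence to the regular parts of $N$ and $Y$ forces $a_i\ll s_i\ll b_i$. By Lemma \ref{bubble}(b), a subsequence of $\hat g_i=s_i^{-2}g_i$ converges smoothly to a flat cone away from the vertex, and our regions exhaust the punctured cone.

Set $S_i=\Rm(\hat g_i)/|\Rm(\hat g_i)|(x_i)$ and $\hat\rho=\rho/s_i$. By the choice of $x_i$,
\[
|S_i|\leqslant\hat\rho^{-2}\,\frac{w_\beta(\rho)}{w_\beta(s_i)}\leqslant\hat\rho^{-2}\max(\hat\rho^{\beta},\hat\rho^{-\beta}).
\]
The curvature of an Einstein metric satisfies
\begin{equation}\label{bochner}
\Delta\Rm=\Rm*\Rm .
\end{equation}
So $S_i$ solves the linear equation $\Delta S_i=\Rm(\hat g_i)*S_i$, whose coefficients converge smoothly to those of the flat Laplace equation. By interior estimates, a subsequence converges smoothly on compact sets. The limit has norm $1$ at a point of $\{r=1\}$, while its lift to $\RR^4\setminus\{0\}$ satisfies the hypotheses of Lemma \ref{liouville}. This is a contradiction.
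\end{proof}

\section{Coordinates on an annulus controlled by the curvature}\label{sec chart}

We now improve an almost flat chart into one whose error has the size of the curvature. The Einstein equation plays no role here.

\begin{prop}\label{chart}
For $l\geqslant1$ there are $\delta_l,C>0$ with the following property. Let $g$ be a smooth $\Gamma$-invariant metric on $\tilde A=\tilde A(\frac18,8)$ with $\delta:=\|g-g_e\|_{C^{l+2}}\leqslant\delta_l$. Then there is a smooth $\Gamma$-equivariant embedding $H:\tilde A(\frac14,4)\to\tilde A$, independent of $l$, such that
\[
\|H-\id\|_{C^{l+1}}\leqslant C\delta,\qquad \|H^*g-g_e\|_{C^l}\leqslant C\,\|\Rm(g)\|_{C^l(\tilde A)} .
\]
\end{prop}

The components of $H^{-1}$ will be almost affine functions. To find them, we equip the bundle $\RR\oplus T^*\tilde A$ with the connection
\[
\hn(f,\theta)=(df-\theta,\nabla^g\theta).
\]
As $\nabla^g$ is torsion free, the curvature of $\hn$ is $K(u,v)(f,\theta)=(0,\Rm(u,v)\theta)$. The coefficients of $\hn$ are bounded in $C^{l+1}$. We set $\kappa=\|\Rm(g)\|_{C^l}\leqslant C\delta$, and
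\[
x_0=(1,0,0,0),\qquad U_\pm=\{x\in\tilde A:\ \pm x^4\geqslant-|x|/2\}.
\]
The sets $\tilde A$ and $U_+\cap U_-$ are connected. On either of them, every section $\sigma$ satisfies
\begin{equation}\label{gronwall}
\|\sigma\|_{C^{l+1}}\leqslant C\big(|\sigma(x_0)|+\|\hn\sigma\|_{C^l}\big).
\end{equation}
Indeed, Gr\"onwall's lemma along paths of bounded length bounds $\sigma$, and its derivatives are then bounded inductively by expressing $\partial\sigma$ in terms of $\hn\sigma$ and $\sigma$.

\begin{lem}\label{parallel}
Every element $\sigma_0$ of the fiber at $x_0$ extends to a smooth section $\sigma$ on $\tilde A$ with $\|\hn\sigma\|_{C^l}\leqslant C\kappa|\sigma_0|$.
\end{lem}

\begin{proof}
The radius and a stereographic projection identify $U_\pm$ with the product of an interval and a ball. This gives fixed coordinates $y$ with convex range, which we center at $x_0$. Define $\sigma_\pm$ on $U_\pm$ by parallel transport of $\sigma_0$ along the rays $\lambda\mapsto\lambda y$. Commuting the two covariant derivatives on the surface $(\lambda,\mu)\mapsto\lambda(y+\mu v)$ gives
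\[
\hn_v\sigma_\pm(y)=\int_0^1P_{\lambda,y}\,K_{\lambda y}(y,\lambda v)\,\sigma_\pm(\lambda y)\,d\lambda ,
\]
where $P_{\lambda,y}$ is the transport from $\lambda y$ to $y$. The transports solve a linear ordinary differential equation with coefficients bounded in $C^{l+1}$, so they are bounded in $C^{l+1}$ as functions of $y$. Hence $\|\hn\sigma_\pm\|_{C^l}\leqslant C\kappa|\sigma_0|$.

The difference $\sigma_+-\sigma_-$ vanishes at $x_0$. By \eqref{gronwall}, its $C^{l+1}$-norm on $U_+\cap U_-$ is at most $C\kappa|\sigma_0|$. It remains to combine $\sigma_+$ and $\sigma_-$ with a fixed partition of unity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chart}]
We apply the lemma to the values at $x_0$ of the four sections $(x^k,dx^k)$. This gives a map $F$ and a $1$-form $\Theta$, both with values in $\RR^4$, such that
\begin{equation}\label{F}
\|dF-\Theta\|_{C^l}+\|\nabla^g\Theta\|_{C^l}\leqslant C\kappa,\qquad \|(F,\Theta)-(x,dx)\|_{C^{l+1}}\leqslant C\delta .
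\end{equation}
The second bound follows from the first and \eqref{gronwall}, because $\|\hn(x,dx)\|_{C^l}\leqslant C\delta$.

An element $\gamma\in\Gamma$ acts on such pairs by pull-back followed by $\gamma^{-1}$ on the values. This action commutes with $\hn$, preserves the norms and fixes $(x,dx)$. Averaging over $\Gamma$ therefore preserves \eqref{F}, and makes $(F,\Theta)$ equivariant.

Consider the Gram matrix $G^{jk}=\langle\Theta^j,\Theta^k\rangle_g$ and its Euclidean mean $\bar G$ over $\tilde A$. By \eqref{F} we have $\|dG\|_{C^l}\leqslant C\kappa$, hence $\|G-\bar G\|_{C^l}\leqslant C\kappa$, and also $|\bar G-I|\leqslant C\delta$. Since $G(\gamma x)=\gamma G(x)\gamma^{-1}$, the matrix $\bar G$ commutes with $\Gamma$. Replacing $(F,\Theta)$ by $\bar G^{-1/2}(F,\Theta)$ thus keeps \eqref{F} and the equivariance, and achieves $\|G-I\|_{C^l}\leqslant C\kappa$. Comparing
\[
g=\sum_{j,k}(G^{-1})_{jk}\,\Theta^j\otimes\Theta^k\qquad\text{and}\qquad F^*g_e=\sum_kdF^k\otimes dF^k,
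\]
we obtain $\|g-F^*g_e\|_{C^l}\leqslant C\kappa$. For small $\delta$, the map $F$ is $C^{l+1}$-close to the identity, so it is an embedding whose image contains $\tilde A(\frac14,4)$. We take $H=F^{-1}$.
\end{proof}

\section{Transition maps between almost flat annuli}\label{sec transition}

Let us next compare two overlapping charts. This is where we need the group to be nontrivial.

\begin{prop}\label{transition}
For $l\geqslant1$ there are $\eta_l,C>0$ with the following property. Assume $|\Gamma|=|\Gamma'|\geqslant2$. Let $g$ and $g'$ be metrics on $A(1,2)\subset\RR^4/\Gamma$ and $A(\frac14,4)\subset\RR^4/\Gamma'$, both within $\eta\leqslant\eta_l$ of $g_e$ in $C^l$. Let $f$ be a smooth map from the first annulus to the second with $f^*g'=g$. Then there are an isometry $O:\RR^4/\Gamma\to\RR^4/\Gamma'$ and a $\Gamma$-equivariant vector field $v$, independent of $l$, such that
\[
f(x)=O\big(x+v(x)\big),\qquad \|v\|_{C^{l+1}}\leqslant C\eta .
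\]
\end{prop}

\begin{proof}
Since $\tilde A(1,2)$ is simply connected, $f$ lifts to a map $f:\tilde A(1,2)\to\RR^4$ with $f(\gamma x)=\pi(\gamma)f(x)$ for some homomorphism $\pi:\Gamma\to\Gamma'$. From $f^*g'=g$ we get $|df^Tdf-I|\leqslant C\eta$, together with the transformation law
\[
\partial_j\partial_kf^n=B_{jk}^q\,\partial_qf^n-\big((B')_{pq}^{n}\circ f\big)\,\partial_jf^p\,\partial_kf^q
\]
for the Christoffel symbols $B,B'$ of $g,g'$. These symbols are bounded by $C\eta$ in $C^{l-1}$, so $\|\partial^2f\|_{C^{l-1}}\leqslant C\eta$ by induction on the number of derivatives. Let $c$ and $L$ be the means of $f$ and $df$ over $\tilde A(1,2)$. The mean of $x$ is zero, hence
\[
\|f-c-Lx\|_{C^{l+1}}\leqslant C\eta,\qquad |L^TL-I|\leqslant C\eta .
\]
Taking the mean of the equivariance relation and of its derivative gives
\[
c=\pi(\gamma)c,\qquad L\gamma=\pi(\gamma)L\qquad\text{for all }\gamma\in\Gamma .
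\]
As $L$ is invertible, $\pi$ is injective, and therefore an isomorphism. The group $\Gamma'$ fixes no nonzero vector, so $c=0$. Moreover $L^TL$ commutes with $\Gamma$, so the orthogonal matrix $O=L(L^TL)^{-1/2}$ satisfies $O\gamma=\pi(\gamma)O$ and $|O-L|\leqslant C\eta$. We set $v=O^{-1}f-\id$.
\end{proof}

\section{Construction of the diffeomorphisms and weighted estimates}\label{sec proof}

We return to the sequence $(M_i,g_i)$ and its tree. None of the maps constructed below depends on $l\geqslant1$ or on $\beta\in(0,1)$, and each estimate holds for all of them once $i$ is large. We write $w=w_\beta$, and $o(w)$ means $w$ times a quantity that tends to $0$ uniformly as $i\to\infty$.

\subsection{Charts at the dyadic scales of a neck}

Consider the neck between a bubble $N$ of scale $a=a_i$ and a piece $Y$ of scale $b=b_i$, with $m$ and $\rho$ as above.

\begin{defn}
A \emph{chart at scale $s$} is an embedding $\phi$ of $A(s/4,4s)\subset\RR^4/\Gamma$ into $M_i$, for some $\Gamma$ of order $m$, such that $0.9\,r\leqslant\rho\circ\phi\leqslant1.1\,r$ and whose image contains $\{s/2\leqslant\rho\leqslant3s\}$.
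\end{defn}

Given $R_i\to\infty$, let $s_-$ and $s_+$ be the smallest and largest numbers of the form $2^k$, $k\in\mathbb Z$, in $[R_ia,b/R_i]$. We let $R_i$ grow so slowly that the following holds for all pieces and all necks.
\begin{enumerate}
\item[(i)] We have $R_i^2a/b\to0$, so that $s_-\ll\sqrt{ab}\ll s_+$.
\item[(ii)] For a piece $Y$ of scale $b$, the embedding $\Psi_i^Y$ of Theorem \ref{compactness} is defined on $Y(\frac1{8R_i})$, and $|b^{-2}(\Psi_i^Y)^*g_i-g_Y|_l=o(R_i^{-4})$ there, for every $l$.
\item[(iii)] On the parts of the neck covered by (ii), the maps $x\mapsto\Psi_i^Y(x/b)$ and $x\mapsto\Psi_i^N(x/a)$ pull $\rho$ back to a function between $0.9\,r$ and $1.1\,r$. They restrict to charts $\phi_{s_+}$ and $\phi_{s_-}$ at scales $s_+$ and $s_-$.
\end{enumerate}
Such a sequence exists by a diagonal argument: if $R_i$ is replaced by any large constant, then the errors in (i) and (ii) tend to $0$, and (iii) holds for large $i$.

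\begin{lem}\label{dyadic}
The charts $\phi_{s_\pm}$ belong to a family of charts $\phi_s$, one at each dyadic scale $s\in[s_-,s_+]$, with $|\phi_s^*g_i-g_e|_l=o(w(s))$.
\end{lem}

\begin{proof}
By (ii) and the expansions of $g_Y$ and $g_N$, the errors of $\phi_{s_+}$ and $\phi_{s_-}$ are at most $CR_i^{-2}$ and $CR_i^{-4}$. This suffices, since $w(s_\pm)\geqslant(2R_i)^{-\beta}$.

For the other scales, Lemma \ref{bubble}(b) provides embeddings $\psi_s:A(\frac1{16},16)\to M_i$, with groups of order $m$ and images containing $\{s/2\leqslant\rho\leqslant3s\}$, such that
\[
s^{-2}\psi_s^*g_i-g_e\to0\ \text{ in }C^\infty,\qquad s^{-1}\rho\circ\psi_s-r\to0\ \text{ in }C^0 .
\]
This is uniform in $s$, since a sequence of exceptional scales would contradict that lemma. Choose $\beta'\in(\beta,1)$. By Proposition \ref{decay}, the curvature of $s^{-2}\psi_s^*g_i$ is bounded by
\[
C\,w_{\beta'}(s)\leqslant C\,R_i^{\beta-\beta'}w_\beta(s)=o(w(s)).
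\]
Interior estimates for \eqref{bochner}, seen as a linear equation whose coefficients are bounded with their derivatives, give the same bound in $C^l(A(\frac18,8))$. We apply Proposition \ref{chart} to $s^{-2}\psi_s^*g_i$ and set $\phi_s(x)=\psi_s(H(x/s))$. This map has the required error, and it is a chart at scale $s$ because $H$ tends to the identity.
\end{proof}

\subsection{Joining the charts}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The necks.} We go down each neck from $s_+$ to $s_-$. Suppose that $\phi_{2s}$ is defined on the cone at $p$, as is the case for $\phi_{s_+}$. By the definition of a chart, $\phi_s^{-1}\circ\phi_{2s}$ is defined on $A(s,2s)$. After rescaling by $s$, Proposition \ref{transition} applies to this map with $\eta=o(w(s))$, because $w$ varies by a bounded factor on $[s,2s]$. We replace $\phi_s$ by $\phi_s\circ O$, which is a chart on the cone at $p$ with exactly the same error. Then
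\[
\phi_{2s}=\phi_s\circ(\id+v)\quad\text{on }A(s,2s),\qquad \sum_{k\leqslant l+1}s^{k-1}|\partial^kv|=o(w(s)).
\]
We define
\[
\Phi_i=\phi_s\circ\big(\id+\chi(r/s)\,v\big)\qquad\text{on }A(s,2s).
\]
This map equals $\phi_s$ near $r=s$ and $\phi_{2s}$ near $r=2s$. We thus obtain a smooth map on $A(s_-,s_+)$ with $|\Phi_i^*g_i-g_e|_l=o(w)$. It equals $\Psi_i^Y(x/b)$ near $r=s_+$, and $\Psi_i^N(O_ix/a)$ near $r=s_-$, where $O_i$ is the isometry found at the last step.

\emph{The pattern.} Along a subsequence, the matrices $O_i$ converge to some $O\in O(4)$. It induces an isometry of the two cones, and these isometries complete the pattern $D$. The matrices $Q_i=O_iO^{-1}$ tend to $I$ and normalize the finite group at infinity of $N$, so they commute with it for large $i$. Hence
\[
\Xi_i(x)=x+\chi(\epsilon_0r)(Q_ix-x),
\]
extended by the identity outside the end, is a diffeomorphism of $N$. It tends smoothly to the identity on compact sets and is a rotation for $r\geqslant2/\epsilon_0$, so $|\Xi_i^*g_N-g_N|_l\leqslant C|Q_i-I|\,r^{-4}$ on the end. We replace $\Psi_i^N$ by $\Psi_i^N\circ\Xi_i$, which does not affect the other necks. Now $\Phi_i=\Psi_i^N(Ox/a)$ near $r=s_-$. The maps on the annuli $A(s_-,s_+)$ and the embeddings of the pieces therefore fit together into a smooth map $\Phi_i:M\to M_i$.

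\emph{The estimate.} On $A(s_-,s_+)$, both $a/r$ and $r/b$ are at most $1/R_i$, so \eqref{model} gives $|g^D_{t_i}-g_e|_l=o(w)$. Outside these annuli, $g^D_{t_i}$ is the rescaled metric of a piece by (i), and $w\geqslant(2R_i)^{-\beta}$. There the error in (ii) and the error due to $\Xi_i$ are both $o(w)$. Altogether,
\[
|\Phi_i^*g_i-g^D_{t_i}|_l=o(w)\qquad\text{on }M .
\]

\emph{Bijectivity.} Since $w\leqslant2$, the tensor $\Phi_i^*g_i$ is positive definite for large $i$. So $\Phi_i$ is a local diffeomorphism between closed connected manifolds, hence a covering. Its number of sheets is $\vol(M,\Phi_i^*g_i)/\vol(M_i,g_i)$. Both volumes tend to $\vol(M_o,g_o)>0$, so $\Phi_i$ is a diffeomorphism for large $i$.
\end{proof}

\subsection{Estimates on the orbifold, the bubbles and the necks}

Let us finally recover the formulation of \cite{ozu1}, in which the squares of our scales are denoted $T_{i,j}$.

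\begin{cor}\label{three}
In the situation of Theorem \ref{main}, let $l\in\mathbb N$ and $0<\beta<1$. There are $\epsilon_i\to0$ such that, for large $i$, we have $\max t_i<\epsilon_i^4$ and the following estimates.
\begin{enumerate}
\item On $M_o(\epsilon_i)$, we have $\|\Phi_i^*g_i-g_o\|_{C^l(g_o)}\leqslant\epsilon_i$.
\item For each bubble $N$ of scale $a_i$, we have $\|a_i^{-2}\Phi_i^*g_i-g_N\|_{C^l(g_N)}\leqslant\epsilon_i$ on $N(\epsilon_i)$.
\item For each neck, set $\rho_1=a_i/(8\epsilon_i)$ and $\rho_2=8\epsilon_ib_i$. The region $A(a_i/\epsilon_i,\epsilon_ib_i)$ is mapped into the metric annulus of radii $\rho_1$ and $\rho_2$ about $p_i$. For $\rho_1\leqslant s\leqslant\rho_2/2$, the map $\Phi_{i,s}(x)=\Phi_i(sx)$ satisfies
\[
\big\|s^{-2}\Phi_{i,s}^*g_i-g_e\big\|_{C^l(A(1,2))}\leqslant\epsilon_i\Big[\Big(\frac{\rho_1}s\Big)^\beta+\Big(\frac s{\rho_2}\Big)^\beta\Big].
\]
\end{enumerate}
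\end{cor}

\begin{proof}
Let $\delta_i$ be the norm in Theorem \ref{main}. Choose $\epsilon_i\to0$ with $\delta_i\ll\epsilon_i^{l+1}$ and $\max t_i\ll\epsilon_i^4$. On the sets in (1) and (2), $g^D_{t_i}$ is then the rescaled metric of the piece, and the left-hand sides are at most $C\delta_i\epsilon_i^{-l}\ll\epsilon_i$.

By (iii) and the construction, $r/2\leqslant\rho\circ\Phi_i\leqslant2r$ on each neck, which gives the inclusion in (3). By \eqref{model}, the left-hand side of the estimate in (3) is at most
\[
C\delta_i\,w_\beta(s)+C\big((a_i/s)^4+(s/b_i)^2\big).
\]
Since $a_i/s=8\epsilon_i\rho_1/s$ and $s/b_i=8\epsilon_is/\rho_2$, this is at most $C(\delta_i+\epsilon_i^2)$ times the bracket. As $\delta_i+\epsilon_i^2\ll\epsilon_i$, the estimate follows.
\end{proof}

\end{document}
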